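# Non-metric Hubble Holographic Dark Energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a holographic dark energy whose infrared cutoff is the Hubble radius measured with a flat non-metric connection. Like the Ricci-non-metric model, it is local and has two dimensionless parameters. We show that the earlier model, whenever its density is non-negative and it ends in non-phantom acceleration, keeps at least a third of the matter density as dark energy and cannot cross the phantom divide from below. The new cutoff removes both restrictions. It is exactly solvable with dust, and we find the necessary and sufficient parameter range for a quintessence-like accelerated future. In this range every solution starts with a vanishing dark energy fraction, begins to accelerate exactly once, and crosses from phantom to quintessence exactly once, which is the direction preferred by DESI. We also prove linear stability from the Big Bang to the infinite future. Scalar perturbations are regular at the crossing, and a mode of wavenumber $k$ is amplified by at most a constant times $\ln(2+k/H_0)$.

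## 1 Introduction

The cause of the late cosmic acceleration [1] is still unknown. The DESI DR2 distances, combined with CMB and supernova data, favour a dark energy (DE) that was phantom in the past and is quintessence-like today [2]. Such a crossing of $w_{DE}=-1$ is obstructed for a single minimally coupled k-essence field, and it needs care in a fluid description [3].

Holographic dark energy (HDE) relates the DE density to an infrared (IR) length $L$ [4],
$$
\rho_{DE}=\frac{3c^2}{\kappa^2L^2},\qquad \kappa^2=8\pi G,\quad c>0. \tag{1.1}
$$
The ordinary Hubble radius gives no acceleration [5]. The event horizon does, but it depends on the future [6]. This led to cutoffs based on the cosmic age [7] and on local quantities, such as the Ricci scalar [8], the Granda–Oliveros combination of $H^2$ and $\dot H$ [9], and the Gauss–Bonnet invariant [10].

Bhunia, Rudra and Lahiri [11] recently brought in the non-metricity (NM) scalar $Q$ of symmetric teleparallel geometry [12], through $L^{-2}=-\alpha R+\beta Q$. They solved the dust model exactly and found that its purely non-metric part behaves as dust. For their connection $Q=6H^2$, so the background is that of [9].

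Other recent models go further in different directions. Granda [13] removes the matter-like and radiation-like parts of the local density with higher derivatives of $H$, at the background level. Phantom crossings have been obtained by modifying the entropy-area law [14]. De Felice et al. [15] fit the data with the ansatz $w_{DE}=w_0(H/H_0)^q$ and reconstruct an action for it, but do not derive it from a cutoff.

Here we keep the law (1.1) and let the flat connection supply the cutoff. The main results are a complete thermal history with a unique crossing from below (Theorem 1) and linear stability over that whole history (Theorem 2). We know of no earlier local cutoff without a dimensionful parameter for which both have been established.

Two earlier works are especially close. Our homogeneous equations occur in the family $L=a^{-n}\int_0^t a^m dt$ of Huang and Wu [16], at $m=n$. With that lower limit the DE tracks matter, and they discarded the case. Our solutions have a non-zero integration constant and lie in a parameter range where that tracker does not exist. The idea of perturbing the cutoff itself and inserting the result in the time-time Einstein equation is taken from Li, Lin and Wang [17], who applied it to the event horizon.

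Section 2 defines the model. Section 3 studies its evolution and compares it with [11]. Section 4 treats the perturbations, and Section 5 concludes.

## 2 Non-metric Hubble holographic dark energy (NHHDE)

Let $\nabla$ be a flat, torsion-free connection, with NM tensor $Q_{\alpha\mu\nu}=\nabla_\alpha g_{\mu\nu}$. The universe contains dust and radiation, both treated as perfect fluids. Let $u^\mu$ be the four-velocity of the radiation, which defines the cosmic rest frame. We write $h_{\mu\nu}=g_{\mu\nu}+u_\mu u_\nu$, use a dot for $u^\mu\partial_\mu$, and denote the Levi-Civita divergence of $u^\mu$ by $\theta$.

The temporal and spatial parts of the non-metricity along the flow are
$$
Q_\parallel=\tfrac12u^\alpha u^\mu u^\nu Q_{\alpha\mu\nu},\qquad Q_\perp=\tfrac16u^\alpha h^{\mu\nu}Q_{\alpha\mu\nu}. \tag{2.1}
$$

A non-metric cutoff is defined only once the connection is specified. We impose two covariant conditions,
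$$
\nabla_\mu u^\nu=\vartheta\,\delta^\nu_\mu+B_\mu u^\nu,\qquad Q_\parallel=n\,Q_\perp . \tag{2.2}
$$
Here $\vartheta>0$ is a scalar, $B_\mu$ is a one-form, and $n>0$ is a constant. The first condition says that the connection sees an isotropic Hubble flow with rate $\vartheta$; such vector fields are called torse-forming [18]. The second is a linear equation of state for the non-metricity.

The Lie derivative of the metric is
$$
\mathcal L_ug_{\mu\nu}=u^\alpha Q_{\alpha\mu\nu}+2\vartheta g_{\mu\nu}+B_\mu u_\nu+B_\nu u_\mu .
$$
Its contractions with $h^{\mu\nu}$ and $u^\mu u^\nu$ must equal $2\theta$ and $0$. Hence
$$
Q_\perp=\frac\theta3-\vartheta,\qquad Q_\parallel=\vartheta+u^\mu B_\mu. \tag{2.3}
$$
We take the cutoff to be the Hubble radius of the connection,
$$
\frac1{L^2}=(1+n)^2\vartheta^2=(1+n)^2\Big(\frac\theta3-Q_\perp\Big)^2, \tag{2.4}
$$
where the factor $1+n$ only normalizes $c$.

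Flatness determines how $L$ evolves. With $Z_\alpha=\partial_\alpha\vartheta-\vartheta B_\alpha$, we have
$$
0=[\nabla_\alpha,\nabla_\mu]u^\nu=Z_\alpha\delta^\nu_\mu-Z_\mu\delta^\nu_\alpha+(\partial_\alpha B_\mu-\partial_\mu B_\alpha)u^\nu .
$$
Contracting with $u^\alpha h^\mu{}_\nu$ gives $u^\alpha Z_\alpha=0$, that is, $\dot\vartheta=\vartheta(Q_\parallel-\vartheta)$. By (2.2)–(2.4),
$$
\dot L=1-\frac n3\,\theta L. \tag{2.5}
$$
No symmetry has been assumed. Since $\dot\rho_r=-\frac43\theta\rho_r$, an equivalent form is
$$
u^\mu\partial_\mu\ln\big(L\rho_r^{-n/4}\big)=\frac1L. \tag{2.6}
$$

Conversely, every positive solution of (2.5) comes locally from such a connection. Put $\vartheta=1/[(1+n)L]$, label the flow lines by $X^i$, and solve $\dot\zeta=\vartheta\zeta$ with $\zeta>0$. The functions $\xi^a=(\zeta,\zeta X^i)$ are coordinates, because their Jacobian with respect to proper time and $X^i$ is $\zeta^3\dot\zeta\neq0$. Let $\nabla$ be the connection whose coefficients vanish in these coordinates. Since $u=\vartheta\,\xi^a\partial_a$, the first condition in (2.2) holds with $B_\mu=\partial_\mu\ln\vartheta$. The second follows from (2.3) and (2.5).

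For the flat FLRW metric $ds^2=-dt^2+a^2d\mathbf x^2$, the non-zero coefficients are
$$
\Gamma^t{}_{tt}=\vartheta+\dot\vartheta/\vartheta,\qquad \Gamma^i{}_{tj}=\Gamma^i{}_{jt}=\vartheta\,\delta^i_j .
$$
This is one of the three known families of homogeneous isotropic flat connections [19]. The expression $Q=6H^2$ used in [11] belongs to another family, on which $\vartheta=0$.

The metric obeys Einstein's equations, with the DE stress tensor
$$
T^{DE}_{\mu\nu}=\rho_{DE}u_\mu u_\nu+p_{DE}h_{\mu\nu}+j_\mu u_\nu+j_\nu u_\mu,\qquad u^\mu j_\mu=0. \tag{2.7}
$$
The density is given by (1.1). The pressure and the energy flux $j_\mu$ are governed by the four conservation equations. The flux vanishes on FLRW. At linear order, wherever $w_{DE}\ne-1$, (2.7) is a perfect fluid with velocity $u_\mu+j_\mu/(\rho_{DE}+p_{DE})$. Except in Section 3.1, the three components are separately conserved.

## 3 Cosmological Evolution

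We use $\Omega_i=\kappa^2\rho_i/3H^2$ and $x=\ln a$, with $a_0=1$ and a prime for $d/dx$. Define
$$
y=\sqrt{\Omega_{DE}}=\frac{c}{HL},\qquad \epsilon=-\frac{\dot H}{H^2}=1+q,\qquad \epsilon_*=\frac1c-n . \tag{3.1}
$$
Equation (2.5) becomes $L'/L=y/c-n$. Conservation of DE then gives the equation of state (EoS) parameter
$$
w_{DE}=-1+\frac23\Big(\frac yc-n\Big). \tag{3.2}
$$

We first neglect the radiation density. Then $H^2=H_0^2\Omega_{m0}a^{-3}/(1-y^2)$. Differentiating $\rho_{DE}/\rho_m=y^2/(1-y^2)$, we obtain
$$
y'=\frac1c\,y(1-y^2)(b-y),\qquad b=c\Big(n+\frac32\Big). \tag{3.3}
$$
The tracker of [16] is $y=b$. We consider instead $b>1$, which is equivalent to $\epsilon_*<3/2$. Partial fractions give the exact solution $\ln(1+z)=F(y_0)-F(y)$, where
$$
F(y)=c\left[\frac{\ln y}{b}-\frac{\ln(1-y)}{2(b-1)}-\frac{\ln(1+y)}{2(b+1)}+\frac{\ln(b-y)}{b(b^2-1)}\right]. \tag{3.4}
$$
The deceleration parameter and, for $nc<1$, the redshift of the phantom crossing are
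$$
q=\frac12-\Big(n+\frac32\Big)y^2+\frac{y^3}{c},\qquad 1+z_\times=e^{F(y_0)-F(nc)}. \tag{3.5}
$$

As an example, take $n=1$ and $c=2/3$, for which
$$
w_{DE}=\sqrt{\Omega_{DE}}-\frac53 .
$$
With $y_0=0.83$, so that $\Omega_{m0}\simeq0.311$, acceleration begins at $z\simeq0.77$ and the crossing occurs at $z_\times\simeq0.45$.

Table 1 compares this solution with the parametrization $w=w_0+w_a(1-a)$ (CPL), at the DESI+CMB+Pantheon+ central values $w_0=-0.838$, $w_a=-0.62$ [2] and the same $\Omega_{m0}$. The listed expansion rates differ by less than one per cent. The crossing redshift is also close to the value $0.476^{+0.106}_{-0.081}$ inferred in [15] for a different EoS. This is an illustration and not a likelihood fit.

| $y$ | $z$ | $w_{DE}$ | $w$ (CPL) | $H/H_0$ | $H/H_0$ (CPL) |
|---|---|---|---|---|---|
| 0.83 | 0 | −0.837 | −0.838 | 1 | 1 |
| 0.75 | 0.23 | −0.917 | −0.954 | 1.151 | 1.146 |
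| 2/3 | 0.45 | −1 | −1.031 | 1.308 | 1.299 |
| 0.50 | 0.90 | −1.167 | −1.132 | 1.688 | 1.681 |
| 0.40 | 1.22 | −1.267 | −1.178 | 2.008 | 2.007 |
| 0.20 | 2.20 | −1.467 | −1.265 | 3.266 | 3.277 |

*Table 1. Values of the closed-form solution for $n=1$, $c=2/3$.*

### 3.1 Interacting scenario between NHHDE and dark matter

Consider the energy transfer $\eta H\rho_m$ from matter to DE used in [11], so that $\rho_m\propto a^{-3-\eta}$. Equation (2.5) is geometric and does not change. Therefore (3.3), and (3.4) for $b>1$, hold with
$$
b=c\Big(n+\frac{3+\eta}2\Big).
$$
The right side of (3.2) is now the effective EoS, $-1-\rho_{DE}'/3\rho_{DE}$. The intrinsic EoS is obtained by adding $\eta(1-y^2)/3y^2$. If $b>1$ and $nc<1$, then $y$ rises from $0$ to $1$, and the effective EoS crosses $-1$ once, from below. From now on $\eta=0$.

### 3.2 Evolution with radiation

Let $\rho_m$, $\rho_r$ and $\rho_{DE}$ be positive, and let $H>0$. The function
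$$
\epsilon_b=\frac{3\rho_m+4\rho_r}{2(\rho_m+\rho_r)}
$$
decreases from $2$ to $3/2$. For $\chi=\rho_{DE}/(\rho_m+\rho_r)=y^2/(1-y^2)$, the conservation laws and the Friedmann equation give
$$
(\ln\chi)'=2\Big(\epsilon_b+n-\frac yc\Big), \tag{3.6}
$$
$$
\epsilon=\epsilon_b-(\epsilon_b+n)y^2+\frac{y^3}{c}. \tag{3.7}
$$
The right side of (3.6) is smooth and bounded. Every solution therefore exists for all real $x$, with $0<y<1$.

*The parameter range.* Suppose that $q$ tends to a limit in $(-1,0)$. Then $(\ln\Omega_m)'=2\epsilon-3$ and $(\ln\Omega_r)'=2\epsilon-4$ have negative limits, so $y\to1$. Equation (3.7) gives $\epsilon\to\epsilon_*$, and hence $0<\epsilon_*<1$.

Conversely, assume $0<\epsilon_*<1$. Then $(\ln\chi)'\ge3-2\epsilon_*>1$. Thus $y$ increases strictly from $0$ to $1$, and
$$
y+(1-\Omega_r)\le Ce^{x/2}\quad(x\le0),\qquad 1-y\le Ce^{-x}\quad(x\ge0). \tag{3.8}
$$
It follows that $(\ln\chi)'-(4+2n)$ is integrable at $-\infty$ and that $\epsilon-\epsilon_*$ is integrable at $+\infty$. Asymptotically, $\Omega_{DE}\propto a^{4+2n}$ in the past and $H\propto a^{-\epsilon_*}$ in the future.

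*The onset of acceleration.* At fixed $\epsilon_b$, equation (3.7) gives
$$
\partial_y\epsilon=y\,[3y/c-2(\epsilon_b+n)].
$$
Suppose this were non-negative at a point where $\epsilon=1$. The polynomial (3.7) would then increase on $[y,1]$, which would imply $\epsilon_*>1$. So at every zero of $q$,
$$
\epsilon'=y'\,\partial_y\epsilon+(1-y^2)\,\epsilon_b'<0 .
$$
Since $\epsilon$ runs from $2$ to $\epsilon_*<1$, there is exactly one such zero.

*The order of the eras.* By (3.2), $w_{DE}$ increases strictly and stays below $-1/3$. Since $[\ln(\rho_{DE}/\rho_m)]'=-3w_{DE}$, the ratio $\rho_{DE}/\rho_m$ increases, as does $\rho_m/\rho_r$. For $a\le1$ we may integrate this relation using $w_{DE}\le w_{DE0}$. Together these statements prove the following.

**Theorem 1.** *Consider any expanding flat FLRW solution with positive densities of dust, radiation and NHHDE. Its deceleration parameter tends to a limit in $(-1,0)$ if and only if*
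$$
\frac1{n+1}<c<\frac1n. \tag{3.9}
$$
*In this range:*

1. *$\Omega_{DE}$ increases strictly from $0$ to $1$. As $a\to0$, radiation dominates and $\Omega_{DE}\propto a^{4+2n}$.*
2. *$w_{DE}$ increases strictly from $-1-2n/3$ to $-1+2\epsilon_*/3$. It crosses $-1$ exactly once, at $\Omega_{DE}=n^2c^2$.*
3. *$q$ changes sign exactly once. The expansion lasts forever, with $a\propto t^{1/\epsilon_*}$ asymptotically, so there is no Big Rip.*
4. *For $z\ge0$, one has $\rho_{DE}/\rho_m\le(\Omega_{DE0}/\Omega_{m0})(1+z)^{3w_{DE0}}$.*

For the example of Table 1, the last bound gives $\rho_{DE}/\rho_m<10^{-2}$ for $z\ge10$, and less than $10^{-7}$ at recombination. The standard radiation and matter eras are thus recovered.

### 3.3 Comparison with the Ricci-non-metric model

In [11] the density is $\kappa^2\rho_{DE}=18[(2\alpha+\beta)H^2+\alpha\dot H]$. For $\alpha=0$ one has $H^2\propto\rho_m+\rho_r$, and there is no acceleration. Otherwise the Friedmann equation reads
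$$
(H^2)'+2\bar\epsilon H^2=-\frac{\kappa^2(\rho_m+\rho_r)}{9\alpha},\qquad \bar\epsilon=\frac{12\alpha+6\beta-1}{6\alpha}.
$$
Suppose that $q$ tends to a limit in $[-1,0)$. As above, $\Omega_{DE}\to1$, so $\epsilon\to\bar\epsilon\in[0,1)$. The solution has the known Granda–Oliveros form [9],
$$
\rho_{DE}=\Big[\frac1{3\alpha(3-2\bar\epsilon)}-1\Big]\rho_m+\Big[\frac1{3\alpha(4-2\bar\epsilon)}-1\Big]\rho_r+\rho_1a^{-2\bar\epsilon},\qquad\rho_1>0. \tag{3.10}
$$
If $\rho_{DE}\ge0$ at early times, the second bracket is non-negative. The first is then at least
$$
\frac{4-2\bar\epsilon}{3-2\bar\epsilon}-1\ge\frac13 .
$$
Moreover, a sum of exponentials in $x$ with non-negative coefficients is log-convex. Hence $w_{DE}=-1-\frac13(\ln\rho_{DE})'$ cannot increase. We have shown:

**Proposition 1.** *In the model of [11] with dust and radiation, suppose that $\rho_{DE}\ge0$ and that $q$ tends to a limit in $[-1,0)$. Then $\rho_{DE}\ge\rho_m/3$ at all times, and $w_{DE}$ never crosses $-1$ from below.*

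Cutoffs linear in $H^2$ and finitely many of its $x$-derivatives, as in [13], cannot reproduce the full history of Theorem 1 either. Their density is a finite sum of terms $x^je^{\lambda x}$. If such a sum is bounded on the real line it is a trigonometric polynomial, so it cannot tend to zero at both ends unless it vanishes identically. The density in Theorem 1 is positive and tends to zero at both ends.

## 4 Linear Perturbations

There is no anisotropic stress. Tensor modes therefore obey the equation of general relativity, and vector modes of the metric decay as $a^{-2}$. For scalar modes, the traceless spatial Einstein equation makes the two Newtonian potentials equal:
$$
ds^2=-(1+2\Phi)dt^2+a^2(1-2\Phi)d\mathbf x^2 .
$$
Write the covariant spatial velocities of dust and radiation as $-\partial_iV_m/H$ and $-\partial_iV_r/H$. For a Fourier mode put $K=k^2/a^2H^2$, so that $K'=2(\epsilon-1)K$.

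The time-time Einstein equation and the fluid equations are the standard ones [20]:
$$
\Phi'+\Phi+\tfrac13K\Phi=-\tfrac12\big(\Omega_m\delta_m+\Omega_r\delta_r+\Omega_{DE}\delta_{DE}\big), \tag{4.1}
$$
$$
\delta_m'=3\Phi'-KV_m,\qquad V_m'=-\epsilon V_m+\Phi, \tag{4.2}
$$
$$
\delta_r'=4\Phi'-\tfrac43KV_r,\qquad V_r'=(1-\epsilon)V_r+\Phi+\tfrac14\delta_r. \tag{4.3}
$$
Linearizing (2.6), with $u^0=1-\Phi$ and $\delta_{DE}=-2\delta L/L$, gives
$$
\delta_{DE}'+\frac n2\delta_r'=-\frac yc\,(\delta_{DE}+2\Phi). \tag{4.4}
$$

These six equations are closed. The time-space and spatial-trace Einstein equations determine $j_i$ and $\delta p_{DE}$ from their solution, and the Bianchi identity then gives DE conservation. There is thus no further constraint on the data. No coefficient contains $(1+w_{DE})^{-1}$, so the metric and the whole stress tensor are smooth through the crossing.

We measure the size of a mode by
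$$
N=(1+K)\big(|\Phi|+|V_m|\big)+\sqrt K\,|V_r|+|\delta_m|+|\delta_r|+|\delta_{DE}|. \tag{4.5}
$$

**Theorem 2.** *For each background of Theorem 1 satisfying (3.9), there is a constant $C$ such that every solution of (4.1)–(4.4) obeys*
$$
N(x_2)\le C\,\ln(2+k/H_0)\,N(x_1)
$$
*for all $k>0$ and all real $x_1\le x_2$. If $x_1$ is restricted to lie above a fixed $x_i$, the logarithm may be dropped, with $C$ depending on $x_i$.*

*Proof.* Below, $C$ denotes constants independent of $k$, of the solution and of $x_1,x_2$. Introduce
$$
d_m=\delta_m-3\Phi,\quad d_r=\delta_r-4\Phi,\quad v=4\sqrt{K/3}\,V_r,\quad \ell=-\tfrac12\delta_{DE}-\tfrac n4\delta_r,
$$
$$
\tilde\Omega=\Omega_r-\tfrac n2\Omega_{DE},\quad \gamma=1+\tfrac32\Omega_m+2\tilde\Omega,\quad S=\Omega_md_m+\tilde\Omega d_r-2\Omega_{DE}\ell .
$$
The system becomes
$$
\begin{aligned}
\Phi'&=-(K/3+\gamma)\Phi-S/2, & \ell'&=\tfrac yc\big[(1-n)\Phi-\ell-\tfrac n4d_r\big],\\
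d_m'&=-KV_m, & V_m'&=-\epsilon V_m+\Phi,\\
d_r'&=-\sqrt{K/3}\;v, & v'&=\sqrt{K/3}\,(d_r+8\Phi).
\end{aligned} \tag{4.6}
$$

**Step 1: division of the history.** We have $\epsilon\to2$ in the past and $\epsilon\to\epsilon_*<1$ in the future. Choose $x_-<0<x_+$ and $\sigma>0$ such that $K'/K\ge\sigma$ for $x\le x_-$ and $K'/K\le-\sigma$ for $x\ge x_+$. Fix $K_*\ge1$ with
$$
K_*\ge12\sup_x\big(|\gamma|+2|\epsilon-1|\big). \tag{4.7}
$$
Cut each of the two half-lines where $K=K_*$, if it contains such a point. On $[x_-,x_+]$ the ratio $\max K/\min K$ is independent of $k$, so there either $K\ge K_*$ throughout or $K\le C$ throughout.

This divides the real line into at most five intervals, each of one of two types:

- *Long-wave:* $K\le C$ and $\int\sqrt K\,dx\le C$.
- *Short-wave:* $K\ge K_*$ and $\int K^{-1/2}dx\le C$.

It is enough to bound the amplification on a subinterval $[s_1,s_2]$ of each.

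**Step 2: long-wave intervals.** Here $N$ is uniformly equivalent to the norm of $X=(d_m,d_r,v,\ell,\Phi,V_m)$. On the middle interval the coefficients of (4.6) are bounded, so Gronwall's inequality applies directly.

On the outer intervals, (3.8) gives
$$
X'=M_\pm X+O\big(\sqrt K+e^{-|x|/2}\big)X
$$
with constant matrices $M_\pm$. In both limiting systems $d_m$, $d_r$ and $v$ are constant. In the past, the other equations are
$$
\ell'=0,\qquad\Phi'=-3\Phi-\tfrac12d_r,\qquad V_m'=-2V_m+\Phi .
$$
In the future, with $\psi=\ell+\frac n4d_r-(1-n)\Phi$, they give
$$
\psi'=-(1+\epsilon_*)\psi,\qquad\Phi'=\psi,\qquad \ell'=-\psi/c,\qquad V_m'=-\epsilon_*V_m+\Phi .
$$
Since $\epsilon_*>0$, both $e^{sM_\pm}$ are bounded for $s\ge0$. The remainders have uniformly bounded integrals. Variation of constants and Gronwall's inequality give $N(s_2)\le CN(s_1)$.

**Step 3: slow variables on short-wave intervals.** Define
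$$
W=-(KV_m+3\Phi+6\tilde\Omega V_r),\qquad \tilde\ell=\ell+\frac{ny}{c}V_r,\qquad Y=(d_m,W,\tilde\ell)^T .
$$
We use
$$
(KV_m)'=(\epsilon-2)KV_m+K\Phi,\qquad V_r'=\tfrac14d_r+2\Phi+(1-\epsilon)V_r .
$$
The terms $K\Phi$ cancel in $W'$, and the terms in $d_r$ cancel in both $W'$ and $\tilde\ell'$. Since $y'$ and $\tilde\Omega'$ are bounded,
$$
Y'=AY+O\big(|\Phi|+K^{-1/2}|v|\big),\qquad
A=\begin{pmatrix}0&1&0\\ \frac32\Omega_m&\epsilon-2&-3\Omega_{DE}\\ 0&0&-y/c\end{pmatrix}. \tag{4.8}
$$
The past limit $A_-$ satisfies $A_-^2=0$. The future limit $A_+$ has the simple eigenvalue $0$ and the negative eigenvalues $\epsilon_*-2$ and $-1/c$.

On the past interval set $A_0=A_-$ and $\omega(x)=1+s_2-x$. On the middle and future intervals set $A_0=A_+$ and $\omega=1$. In each case $\omega\ge1$ is non-increasing, and $|e^{sA_0}|\le C\omega(x)$ for $0\le s\le s_2-x$. Since $\omega\le1+|x|$, (3.8) also gives
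$$
\int_{s_1}^{s_2}\omega\,|A-A_0|\,dx\le C,\qquad \omega\,(1-\Omega_r)\le C. \tag{4.9}
$$

**Step 4: the short-wave estimate.** Put
$$
E_1=\max_{0\le s\le s_2-x}\big|e^{sA_0}Y(x)\big|,\qquad E_2=\omega\sqrt{|d_r|^2+|v|^2},\qquad E_3=\omega K^{-1/2}|\Phi| .
$$
Then $|Y|\le E_1\le C\omega|Y|$, and (4.9) implies $\omega|S|\le C(E_1+E_2)$.

Along $Y'=A_0Y$ the quantity $E_1$ does not increase, because the maximum is taken over a shrinking part of one orbit. For a general $Y$ it follows that $E_1'\le C\omega|Y'-A_0Y|$, where derivatives of norms are upper right derivatives. Equations (4.6)–(4.8) now yield
$$
\begin{aligned}
E_1'&\le C\omega|A-A_0|E_1+C\omega|\Phi|+CK^{-1/2}E_2,\\
E_2'&\le5\,\omega\sqrt K\,|\Phi|,\\
E_3'&\le-\tfrac14\omega\sqrt K\,|\Phi|+CK^{-1/2}(E_1+E_2).
\end{aligned} \tag{4.10}
$$
Let $E=E_1+E_2+C_1E_3$. Since $K\ge1$, a large fixed $C_1$ makes the sum of the terms in $|\Phi|$ non-positive. Therefore
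$$
E'\le C\big(\omega|A-A_0|+K^{-1/2}\big)E .
$$
The bracket has a uniformly bounded integral, so $E(x)\le CE(s_1)\le C\omega(s_1)N(s_1)$.

It remains to control $K\Phi$ and $KV_m$. By (4.6) and (4.7),
$$
|K\Phi|'\le-\tfrac K4\big(|K\Phi|-2|S|\big).
$$
Hence $|K\Phi|$ never exceeds the larger of its initial value and $2\sup|S|$. The definition of $W$ then bounds $KV_m$. We conclude that $N(s_2)\le C\omega(s_1)N(s_1)$.

**Step 5: conclusion.** The weight differs from $1$ only on the past short-wave interval. There
$$
\omega(s_1)\le1+\sigma^{-1}\ln\frac{K(x_-)}{K_*}\le C\ln(2+k/H_0).
$$
Multiplying at most five bounds proves the first claim. Choosing $x_-<x_i$ proves the second. $\square$

The logarithm comes from the usual logarithmic growth of dust perturbations inside the horizon during the radiation era [21]. A gradient instability would instead give an amplification exponential in $k$.

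The same estimates show that matter clustering does not drag the DE along on small scales. Fix a compact time interval beginning at $x_1$, choose $x_\pm$ to enclose it, and take $k$ large. Integrating the last line of (4.10) gives
$$
\int\sqrt K\,|\Phi|\,dx\le C\,(H_0/k)\,N(x_1).
$$
Let $N_s=|\delta_{DE}|+|\delta_r|+\sqrt K|V_r|$. The second line of (4.10) and the equation for $\ell$ then imply
$$
N_s(x)\le C\Big[N_s(x_1)+\frac{H_0}{k}N(x_1)\Big]. \tag{4.11}
$$
So for data dominated by the matter contrast, $\delta_{DE}$ is negligible well inside the horizon. In that limit (4.8) reduces to the standard growth equation
$$
\delta_m''+(2-\epsilon)\delta_m'=\tfrac32\Omega_m\delta_m .
$$

## 5 Discussion & Conclusion

We have shown that a non-metric cutoff can drive the cosmic acceleration without a Ricci term. The dust-like behaviour found in [11] results from the particular connection and invariant used there. When the cutoff is the Hubble radius of a connection obeying (2.2), flatness yields the local evolution law (2.5).

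The model has two dimensionless parameters and one integration constant, the same count as the Ricci-non-metric model. Throughout the range (3.9) its density is positive, its early DE fraction vanishes, and it has one phantom-to-quintessence crossing and no Big Rip. By Proposition 1, the earlier model cannot have this history. The global dynamics and the stability of perturbations, both left for future work in [11], are settled here for the new cutoff, the latter at linear order.

Several limitations remain:

- Conditions (2.2) and the stress tensor (2.7) are phenomenological postulates. We have not derived them from an action, and the connection affects the metric only through $L$.
- Theorem 2 is a classical, linear statement for perfect-fluid dust and radiation. Equation (4.1) is diffusive, so we do not claim a finite propagation speed.
- The present DE density is set by the integration constant, so the coincidence problem is not solved.
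- A fit to the full BAO, supernova and CMB likelihoods has not been performed.

Such a fit would test the main prediction of the model, that $w_{DE}$ is a linear, increasing function of $\sqrt{\Omega_{DE}}$.

## Data Availability Statement

This work uses no data beyond the quoted published parameter values. Table 1 is evaluated from closed formulas.
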